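\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{conj}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\lk}{lk}

\title[$\gamma$-vectors of flag nestohedra]{A short proof that the $\gamma$-vector of a flag nestohedron is the $f$-vector of a flag complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Aisbett's theorem that the $\gamma$-vector of a flag nestohedron is the $f$-vector of a flag complex. The dual sphere of the nestohedron arises from the boundary of a cross polytope by subdividing edges at their midpoints. We join two midpoints when the later one lies in the link of the earlier edge, and a single telescoping sum shows that the $\gamma$-vector counts the cliques of this graph.
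\end{abstract}

\maketitle

\section{Introduction}

A building set $B$ determines a simple polytope $P_B$, its \emph{nestohedron} (see Section 2, \cite{po} and \cite{prw}). This paper is about the face numbers of $P_B$, as recorded by its $\gamma$-polynomial.

The \emph{$f$-polynomial} of a simplicial complex $\Delta$ is $f(\Delta)(x)=\sum_{F\in\Delta}x^{|F|}$, the empty face included. If $\Delta$ is a homology sphere of dimension $d-1$, the Dehn--Sommerville relations give unique integers $\gamma_i$ such that
\[
(t-1)^d f(\Delta)\Big(\frac1{t-1}\Big)=\sum_{i=0}^{\lfloor d/2\rfloor}\gamma_i\,t^i(1+t)^{d-2i},
\]
or equivalently
\begin{equation}\label{fgamma}
f(\Delta)(x)=\sum_{i=0}^{\lfloor d/2\rfloor}\gamma_i\,(x+x^2)^i(1+2x)^{d-2i}.
\end{equation}
The \emph{$\gamma$-polynomial} is $\gamma(\Delta)=\sum_i\gamma_it^i$. A complex is \emph{flag} if its faces are exactly the cliques of its graph. For a simple polytope, both notions refer to the dual simplicial sphere.

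Gal \cite{gal} conjectured that flag homology spheres have nonnegative $\gamma$-vectors. Volodin \cite{vol1} proved this for flag nestohedra, and a proof in general appears in a recent preprint of Choi \cite{choi}. Nevo and Petersen asked for more.

\begin{conj}\cite[Conjecture 6.3]{np}.
The Frankl--F\"uredi--Kalai inequalities hold for the $\gamma$-vector of every flag homology sphere.
\end{conj}

These inequalities characterize the $f$-vectors of balanced complexes \cite{ffk}, and Frohmader \cite[Theorem 1.1]{fr} proved that every flag complex has the same $f$-vector as some balanced complex. It therefore suffices to realize the $\gamma$-vector as the $f$-vector of a flag complex. Nevo and Petersen did so for several families, including Coxeter complexes, associahedra and cyclohedra. Aisbett then proved the following.

\begin{thm}\label{main}\cite[Theorem 1.3]{ai1}.
For every flag nestohedron $P_B$ there is a flag complex $\Gamma(B)$ with $f(\Gamma(B))=\gamma(P_B)$. Consequently $\gamma(P_B)$ satisfies the Frankl--F\"uredi--Kalai inequalities.
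\end{thm}

Aisbett \cite{ai2} and Volodin \cite{vol2} independently extended the theorem to all spheres obtained from the boundary of a cross polytope by edge subdivisions; see also their joint paper \cite{av}. The shortest earlier proof we know is the one in \cite{vol2}. It builds a complex for every face by recursion, and then proves three things: that these complexes intersect in the same way as the faces do (five cases, with a further induction on dimension), that they are flag, and that they have the right $f$-vectors.

Our proof needs neither this family of complexes nor the first two of those steps. We regard each new vertex as a point of one fixed sphere, so that it has a position in all the \emph{earlier} triangulations too. This allows $\Gamma(B)$ to be defined outright as a clique complex:
\begin{quote}
\emph{two new vertices are adjacent when the later one lies in the link of the edge that was subdivided to create the earlier one.}
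\end{quote}
We then undo the subdivisions, last one first, and $\gamma(P_B)$ expands into one term for each clique.

The passage from nestohedra to edge subdivisions is due to Volodin \cite{vol1}. The effect of an edge subdivision on $\gamma$ is due to Gal \cite{gal}, and its effect on links is used in both \cite{ai2} and \cite{vol2}. We prove what we need of these facts. The complex $\Gamma(B)$ turns out to be Aisbett's; our contribution is its description and the argument this permits. Beyond standard facts about spheres, the proof quotes only the description of the faces of $P_B$ and, for the last sentence of Theorem \ref{main}, Frohmader's theorem.

The paper is arranged as follows. Section 2 recalls nested sets and reduces the problem to edge subdivisions. Section 3 defines $\Gamma(B)$ and proves Theorem \ref{main}. Section 4, which the proof does not use, identifies $\Gamma(B)$ with Aisbett's complex and describes it in terms of $B$.

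\section{Preliminaries}

A \emph{building set} on $[n]$ is a family $B$ of nonempty subsets of $[n]$ that contains all singletons, and contains the union of any two of its members that meet. Its set of maximal members is written $B_{\max}$. The nestohedron $P_B$ is the Minkowski sum, over $U\in B$, of the simplices spanned by the standard basis vectors indexed by $U$. We call $B$ \emph{flag} if $P_B$ is.

A family $N\subseteq B\setminus B_{\max}$ is \emph{nested} in $B$ if any two of its members are comparable or disjoint, and no union of two or more pairwise disjoint members lies in $B$. By passing to the maximal members of a subfamily, these two conditions can be written as one:
\begin{equation}\tag{N}
\text{if the union of a subfamily $M\subseteq N$ lies in $B$, then it lies in $M$.}
\end{equation}
The nested families form a simplicial complex $\Delta(B)$.

\begin{thm}\label{nested}\cite[Theorem 7.4]{po}, \cite[Theorem 6.5]{prw}.
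The polytope $P_B$ is simple, and its dual simplicial sphere is isomorphic to $\Delta(B)$.
\end{thm}

Let $e=\{a,b\}$ be an edge of a complex $\Delta$, and let $w$ be a new vertex. For a set $F$ of vertices, let $\overline F$ be the result of replacing $w$, if present, by $a$ and $b$. The \emph{subdivision of $\Delta$ in $e$} is
\begin{equation}\label{subdiv}
\Delta'=\{F \mid e\not\subseteq F,\ \overline F\in\Delta\}.
\end{equation}
If $F$ is a clique of $\Delta'$, then $e\not\subseteq F$ and $\overline F$ is a clique of $\Delta$. Hence $\Delta'$ is flag whenever $\Delta$ is.

The next lemma is a case of a result of Feichtner and M\"uller \cite[Theorem 4.2]{fm}; see also \cite{vol1}.

\begin{lemma}\label{addone}
Let $A$ and $A'=A\cup\{T\}$ be building sets with the same maximal members, where $T\notin A$ and $T=I\sqcup J$ with $I,J\in A$. Then $\Delta(A')$ is the subdivision of $\Delta(A)$ in the edge $\{I,J\}$, with new vertex $T$.
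\end{lemma}

\begin{proof}
Since $A$ is a building set and $T\notin A$,
\begin{equation}\label{inside}
\text{every member of $A$ contained in $T$ is contained in $I$ or in $J$.}
\end{equation}
No family nested in $A'$ contains both $I$ and $J$. So let $N\subseteq A\setminus A_{\max}$ not contain both. By \eqref{subdiv}, we must check two statements. The second, for $N=\emptyset$, also shows that $\{I,J\}$ is an edge.

(1) \emph{$N$ is nested in $A'$ if and only if it is nested in $A$.} The forward implication is clear. Conversely, let $N$ be nested in $A$. By \eqref{inside}, a subfamily with union $T$ would split into subfamilies with unions $I$ and $J$, forcing $I,J\in N$. So there is none, and $N$ is nested in $A'$.

(2) \emph{$N\cup\{T\}$ is nested in $A'$ if and only if $N\cup\{I,J\}$ is nested in $A$.} In both directions, (1) deals with the subfamilies of $N$.

$\Leftarrow$: Let $M\subseteq N$, and let $M\cup\{T\}$ have union $U\in A'$. Either $U=T$, or $U$ lies in $A$ and is the union of $M\cup\{I,J\}$, in which case $U\in M$.

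$\Rightarrow$: Let $M\subseteq N\cup\{I,J\}$ have union $U\in A$, where, say, $I\in M$. Then $U\cup T$ lies in $A'$ and is the union of $(M\setminus\{I,J\})\cup\{T\}$, so it belongs to $M$ or equals $T$. In the first case $U=U\cup T\in M$. In the second, $U=I\in M$ by \eqref{inside}.
\end{proof}

The following is Volodin's theorem \cite{vol1}. The first two paragraphs of its proof go back to \cite[Section 7]{prw}.

\begin{prop}\label{chain}
Let $B$ be a flag building set. There are building sets $B_0\subset B_1\subset\dots\subset B_k=B$ such that $\Delta(B_0)$ is the boundary of a cross polytope and each step is as in Lemma \ref{addone}.
\end{prop}

\begin{proof}
Every non-singleton $U\in B$ splits as a disjoint union of two members of $B$. Indeed, partition $U$ into $r\ge2$ members of $B$ with $r$ least possible. The parts do not form a nested family, so by flagness two of them have their union in $B$. Minimality gives $r=2$.

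Split the members of $B_{\max}$ in this way, then split the pieces, and continue down to singletons. The sets that occur form a binary forest $B_0$, which is a building set. A family $N\subseteq B_0\setminus B_{\max}$ containing two siblings is not nested in $B_0$. Conversely, if $N$ is not nested, take a minimal member of $B_0$ that is a union of strictly smaller members of $N$; both its children lie in $N$. So $\Delta(B_0)$ is the boundary of a cross polytope, with siblings as opposite vertices.

Now let $A$ be a building set with $B_0\subseteq A\subsetneq B$. Some member of $B\setminus A$ splits into two members of $A$, since any minimal one does. Choose $T=I\sqcup J$ maximal among those that do. It suffices to show that $A\cup\{T\}$ is a building set, so let $U\in A$ meet $T$. If $U$ meets both $I$ and $J$, then $U\cup T\in A$. If it meets only $I$, say, then $U\cup T=(U\cup I)\sqcup J$ is a member of $B$ that splits into two members of $A$. By maximality it equals $T$ or lies in $A$.
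\end{proof}

\section{The flag complex $\Gamma(B)$}

Let $\Delta_0$ be a flag triangulation of a sphere, realized as a geometric simplicial complex. For $i=1,\dots,k$, let $\Delta_i$ be the subdivision of $\Delta_{i-1}$ in an edge $e_i$, with the new vertex $w_i$ placed at the midpoint of $e_i$. All the $\Delta_i$ are then flag triangulations of the same space. Let
\[
L_i=|\lk_{\Delta_{i-1}}(e_i)|
\]
be the subset of this space covered by the link of $e_i$. Define a graph on $\{w_1,\dots,w_k\}$ by declaring, for $i<j$, that
\[
w_i \text{ and } w_j \text{ are adjacent}\iff w_j\in L_i ,
\]
and let $\Gamma$ be its clique complex. When $\Delta_i=\Delta(B_i)$ for a chain as in Proposition \ref{chain}, we write $\Gamma=\Gamma(B)$.

\begin{example}
We borrow a sequence from \cite{ai2}. Start from the cross polytope with vertices $\pm v_1,\dots,\pm v_4$, and subdivide $\{v_1,v_2\}$, $\{v_3,v_4\}$ and $\{v_1,w_2\}$ in turn. Then $L_1$ is the boundary of the square on $\pm v_3,\pm v_4$, which contains $w_2$ but not $w_3$. Likewise $L_2$ is the boundary of the square on $\pm v_1,\pm v_2$, which misses $w_3$. So $f(\Gamma)(t)=1+3t+t^2$.
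\end{example}

Let $X$ be a set of points lying in one closed simplex of $\Delta_i$. Its \emph{carrier} in $\Delta_i$ is the smallest face $F$ whose simplex contains $X$; this is the union of the carriers of the points of $X$. The link of $F$ is a homology sphere, so we may put
\[
g_i(X)=\gamma(\lk_{\Delta_i}(F)).
\]
In particular $g_i(\emptyset)=\gamma(\Delta_i)$.

\begin{lemma}\label{step}
Let $i\ge1$, and let $X$ lie in a simplex of $\Delta_i$. Then
\[
g_i(X)=\begin{cases} g_{i-1}(X)+t\,g_{i-1}(X\cup\{w_i\})&\text{if } X\subseteq L_i,\\ g_{i-1}(X)&\text{otherwise,}\end{cases}
\]
and each set on the right lies in a simplex of $\Delta_{i-1}$.
\end{lemma}

\begin{proof}
Write $e=e_i=\{a,b\}$ and $w=w_i$. Let $F$ be the carrier of $X$ in $\Delta_i$. Since $w=(a+b)/2$, its carrier in $\Delta_{i-1}$ is $\overline F$. As $\Delta_{i-1}$ is flag, the link of $e$ is an induced subcomplex, and so
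\begin{equation}\label{induced}
X\subseteq L_i\iff \overline F\in\lk_{\Delta_{i-1}}(e).
\end{equation}
We compare $K'=\lk_{\Delta_i}(F)$ with $K=\lk_{\Delta_{i-1}}(\overline F)$, using \eqref{subdiv}.

Suppose that $F$ meets $\{a,b,w\}$, so that $X\not\subseteq L_i$. Up to exchanging $a$ and $b$, the intersection is $\{a,w\}$, $\{a\}$ or $\{w\}$. Accordingly, $K'$ is $K$ itself, or $K$ with $b$ (if present) renamed $w$, or the suspension of $K$ with poles $a,b$. Suspension multiplies $f$ by $1+2x$, so \eqref{fgamma} gives $\gamma(K')=\gamma(K)$ in each case.

Suppose that $F$ misses $\{a,b,w\}$, so that $\overline F=F$. Then $K'$ arises from $K$ by replacing each face $G\sqcup\{a,b\}$ by the three faces $G\cup\{w\}$, $G\cup\{a,w\}$ and $G\cup\{b,w\}$. If $X\not\subseteq L_i$, there is no such face by \eqref{induced}, and $K'=K$. If $X\subseteq L_i$, then $F\cup e$ is a face of $\Delta_{i-1}$, namely the carrier of $X\cup\{w\}$, and $G$ runs over its link $K''$. Thus $f(K')=f(K)+(x+x^2)f(K'')$. Since $\dim K'=\dim K=\dim K''+2$, \eqref{fgamma} gives $\gamma(K')=\gamma(K)+t\gamma(K'')$.
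\end{proof}

\begin{thm}\label{cliques}
We have $\gamma(\Delta_k)=\sum_{C\in\Gamma}t^{|C|}g_0(C)$. If $\Delta_0$ is the boundary of a cross polytope, then $\gamma(\Delta_k)=f(\Gamma)$.
\end{thm}

\begin{proof}
Let $\Gamma_i$ be the set of cliques contained in $\{w_{i+1},\dots,w_k\}$, so that $\Gamma_k=\{\emptyset\}$ and $\Gamma_0=\Gamma$. By the definition of adjacency,
\[
\Gamma_{i-1}=\Gamma_i\ \sqcup\ \{C\cup\{w_i\}\mid C\in\Gamma_i,\ C\subseteq L_i\}.
\]
So if every $C\in\Gamma_i$ lies in a simplex of $\Delta_i$, Lemma \ref{step} shows that every $C\in\Gamma_{i-1}$ lies in a simplex of $\Delta_{i-1}$, and that
\[
\sum_{C\in\Gamma_i}t^{|C|}g_i(C)=\sum_{C\in\Gamma_{i-1}}t^{|C|}g_{i-1}(C).
\]
For $i=k$ the left side is $\gamma(\Delta_k)$. Taking $i=k,k-1,\dots,1$ proves the formula.

Every link in the boundary of a cross polytope is an iterated suspension of $\{\emptyset\}$, so in that case $g_0(C)=1$ for all $C$.
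\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The complex $\Gamma(B)$ is flag by definition. Theorem \ref{nested}, Proposition \ref{chain} and Theorem \ref{cliques} give $\gamma(P_B)=\gamma(\Delta(B))=f(\Gamma(B))$. The Frankl--F\"uredi--Kalai inequalities follow from Frohmader's theorem.
\end{proof}

\section{The flag complexes of Aisbett}

In \cite[Section 3]{ai2}, $\Delta_0$ is the boundary of a cross polytope, and each vertex $v$ of $\Delta_j$ carries a set $K_j(v)$ defined by recursion. All these sets are empty for $j=0$. When $e_j=\{a,b\}$ is subdivided, the new vertex receives $K_{j-1}(a)\cap K_{j-1}(b)$, each vertex of the link of $e_j$ has $w_j$ added to its set, and the other sets do not change. Aisbett joins $w_i$ to $w_j$, for $i<j$, when $w_i\in K_j(w_j)$, and takes the clique complex.

\begin{prop}
We have $K_j(v)=\{w_i\mid i\le j,\ v\in L_i\}$. Hence $\Gamma$ is the complex of \cite{ai2}.
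\end{prop}

\begin{proof}
We check that the right side obeys the same recursion. This is clear for $v\neq w_j$, and $w_j\notin L_j$. For $i<j$, the sets $\{w_j\}$ and $\{a,b\}$ lie in a simplex of $\Delta_i$ and have the same carrier there. By \eqref{induced}, $w_j\in L_i$ if and only if $a,b\in L_i$.
\end{proof}

For flag nestohedra, \cite[Section 5]{ai2} identifies this complex with the one in \cite{ai1}. Its edges can also be read directly from the building sets. Take a chain as in Proposition \ref{chain}, and write $B_i=B_{i-1}\cup\{T_i\}$ with $T_i=I_i\sqcup J_i$ and $I_i,J_i\in B_{i-1}$.

\begin{prop}
For $i<j$, the vertices $w_i$ and $w_j$ are adjacent in $\Gamma(B)$ if and only if every maximal member of $\{U\in B_{i-1}\mid U\subseteq T_j\}$ is a vertex of the link of $\{I_i,J_i\}$ in $\Delta(B_{i-1})$.
\end{prop}

\begin{proof}
By \eqref{induced}, it suffices to show for $m\le j$ that the carrier of $w_j$ in $\Delta(B_m)$ is the family of maximal members of $\{U\in B_m\mid U\subseteq T_j\}$. For $m=j$ both families are $\{T_j\}$. In passing from $m$ to $m-1$, both change by replacing $T_m$, if present, with $I_m$ and $J_m$. For the second family this follows from \eqref{inside}, as its members are pairwise disjoint.
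\end{proof}

\begin{example}
Let $B$ consist of the intervals in $[5]$, written without braces or commas, so that $P_B$ is the four-dimensional associahedron. As in \cite[Section 3]{ai1}, let $B_0$ consist of the singletons and $12$, $123$, $1234$, $12345$, and add $34$, $234$, $23$, $2345$, $345$, $45$ in this order. The rule gives the following table.
\[
\begin{array}{c|c|l|c}
i& I_i,\ J_i&\text{vertices of the link}&\text{later neighbours}\\ \hline
1& 3,\ 4& 1,\ 2,\ 5,\ 1234&\text{none}\\
2& 2,\ 34& 3,\ 4,\ 5,\ 1234& T_6=4\sqcup5\\
3& 2,\ 3& 5,\ 123,\ 234,\ 1234& T_4=234\sqcup5\\
4& 234,\ 5& 2,\ 3,\ 4,\ 23,\ 34&\text{none}\\
5& 34,\ 5& 1,\ 3,\ 4,\ 2345&\text{none}
\end{array}
\]
So $\Gamma(B)$ has six vertices and the two edges $\{w_2,w_6\}$ and $\{w_3,w_4\}$ found in \cite{ai1}, and $\gamma(P_B)=1+6t+2t^2$.
\end{example}

\end{document}
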